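\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf A basis criterion for the root function systems}
\centerline{\bf of arbitrary two-point boundary value problems}
\bigskip

\begin{quote}
Abstract. We determine when the root functions of the Sturm--Liouville operator with a summable complex potential and arbitrary two-point boundary conditions form a basis in $L_p$, $1<p<\infty$. For operators of every order $n\ge2$ we prove that even a basis with parentheses can exist only under Birkhoff-regular conditions, and we extend the criterion to these operators.
\end{quote}
\bigskip

Let $L$ be the operator generated on $(0,1)$ by the expression
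$$
l(u)=(-i)^nu^{(n)}+p_2(x)u^{(n-2)}+\dots+p_n(x)u,\qquad n\ge2, \eqno(1)
$$
with complex coefficients of class $L_1(0,1)$, and by $n$ linearly independent two-point boundary conditions. The leading example is the Sturm--Liouville operator $l(u)=-u''+q(x)u$. For it, A.S.~Makin [1] found when the root functions form a Riesz basis in $L_2$, assuming that the conditions are regular, not strongly regular, and neither periodic nor antiperiodic. Our aim is a criterion that assumes nothing about the boundary conditions and holds in all spaces $L_p$, $1<p<\infty$, and for all orders (Theorem~3). The main step is to prove that regularity is necessary. Theorem~1 does this for bases with parentheses and every $n$. Theorem~2 does it for $n=2$ and bases numbered in an arbitrary way.

We take the boundary conditions in normalized form,
$$
B_\nu(u)=\alpha_\nu u^{(k_\nu)}(0)+\beta_\nu u^{(k_\nu)}(1)+\ldots=0,\qquad \nu=1,\dots,n, \eqno(2)
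$$
where $k_\nu<n$, the dots stand for terms of lower order, and the $n$ leading parts are linearly independent. Let $1\le p<\infty$. By $\|\cdot\|$ we mean the norm of a function or an operator in $L_p=L_p(0,1)$, or the Euclidean operator norm of a matrix. Let $D$ be the set of functions $u$ such that $u,\dots,u^{(n-1)}$ are absolutely continuous and $l(u)\in L_p$. The domain $D(L)$ consists of those $u\in D$ that satisfy (2). The letter $C$ stands for various positive constants, and $X\asymp Y$ means $Y/C\le X\le CY$.

We exclude the case in which every complex number is an eigenvalue, since no root function system is then defined. Thus $L$ has compact resolvent. An eigenvalue $\lambda$ has a Riesz projection $P_\lambda$, which commutes with $L$. The dimension $m_\lambda$ of the root subspace $\ran P_\lambda$ is the order of $\lambda$ as a zero of the characteristic determinant [2, \S2].

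A {\it root function system} is a union of bases of all root subspaces. Its numbering is {\it consecutive} if the functions belonging to each eigenvalue stand next to one another. The root subspaces form a {\it basis with parentheses} in $L_p$ if there are finite sets of eigenvalues $\Lambda_1\subset\Lambda_2\subset\dots$ such that
$$
S_kf=\sum_{\lambda\in\Lambda_k}P_\lambda f\to f\qquad\mbox{for every } f\in L_p .
$$
The size and the order of the parentheses are not restricted.

Suppose that a root function system $\{u_j\}$ is a basis in $L_p$. Its coordinate projections are uniformly bounded. The operator $P_\lambda$ is the sum of $m_\lambda$ of them, because the two operators agree on every $u_j$. Therefore
$$
\|P_\lambda\|\le Cm_\lambda . \eqno(3)
$$
If, in addition, the numbering is consecutive, then the root subspaces form a basis with parentheses.

We now recall Birkhoff's asymptotic formulas [2, \S4], in a form close to that of Minkin [3, 4]. Put $\lambda=\mu^n$, let $\omega_1,\dots,\omega_n$ be the $n$th roots of unity, and write $[1]$ for $1+O(1/\mu)$, uniformly on $0\le x\le1$. From now on $|\mu|$ is large. The equation $l(u)=\lambda u$ has a fundamental system with
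$$
y_j^{(k)}(x)=(i\mu\omega_j)^ke^{i\mu\omega_jx}[1],\qquad 0\le k<n. \eqno(4)
$$
It is chosen separately in finitely many sectors. In a half-strip $|\im\mu|\le H$, $\re\mu>0$, it can be taken analytic in $\mu$. Set $x_j=0$ if $\im\mu\omega_j>0$ and $x_j=1$ if $\im\mu\omega_j<0$. When $\im\mu\omega_j$ is bounded, either value is allowed. The solutions $z_j=e^{-i\mu\omega_jx_j}y_j$ are then uniformly bounded.

Variation of constants gives a right inverse $G:L_p\to D$ of $l-\lambda$. For $0\le k<n$,
$$
(Gf)^{(k)}(x)=\sum_jy_j^{(k)}(x)\int_{x_j}^x\tilde y_jf\,d\xi,\qquad
\tilde y_j(\xi)=\frac{i\omega_j}{n\mu^{n-1}}\,e^{-i\mu\omega_j\xi}[1]. \eqno(5)
$$
For $\gamma\in\mathbb C^n$ and $u\in D$ put
$$
Z\gamma=\sum_j\gamma_jz_j,\qquad Bu=\big(\mu^{-k_\nu}B_\nu(u)\big)_{\nu=1}^n,\qquad \Theta=\Theta(\mu)=BZ .
$$
Introduce the columns $\theta_j(0)=(\alpha_\nu(i\omega_j)^{k_\nu})_{\nu=1}^n$ and $\theta_j(1)=(\beta_\nu(i\omega_j)^{k_\nu})_{\nu=1}^n$. By (4), the $j$th column of the matrix $\Theta$ is
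$$
\theta_j(x_j)+e^{i\mu\omega_j(1-2x_j)}\theta_j(1-x_j)+O(1/\mu). \eqno(6)
$$
By (5), with $\tilde z_j(\xi)=e^{i\mu\omega_j(1-x_j-\xi)}[1]$,
$$
BGf=\frac{i}{n\mu^{n-1}}\sum_j(1-2x_j)\,\omega_j\big(\theta_j(1-x_j)+O(1/\mu)\big)\int_0^1\tilde z_jf\,d\xi. \eqno(7)
$$
If $\lambda$ is not an eigenvalue, then
$$
(L-\lambda)^{-1}=G-Z\Theta^{-1}BG. \eqno(8)
$$

Call a ray $\arg\mu={\rm const}$ {\it noncritical} if no $\mu\omega_j$ is real on it. On such a ray $\Theta=\Theta_\infty+O(1/\mu)$, where $\Theta_\infty$ is the constant matrix with columns $\theta_j(x_j)$. Conditions (2) are {\it regular} in Birkhoff's sense if and only if $\det\Theta_\infty\ne0$ for every noncritical ray [2, \S4], [4].

We shall use three conditions on a point $\mu$. They involve a number $\eps>0$ and a scale $h$ with $1\le h\le2|\mu|$. Write $\kappa=|\mu|^{n-1}h$ and $|\gamma|_*=h^{-1/p}|\gamma|$.

\smallskip
(A) $\|Gf\|+|BGf|_*\le C\|f\|/\kappa$, and $|\gamma|_*/C\le\|Z\gamma\|\le C|\gamma|_*$.

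(B) There is a linear map $Y:\mathbb C^n\to D$ such that $BY=I$ and
$$
\|Y\gamma\|+\|(l-\lambda)Y\gamma\|/\kappa\le C|\gamma|_* .
$$

(C) There is an orthogonal projection $\Pi\ne0$ in $\mathbb C^n$ such that
$$
|\Theta\Pi\gamma|\le C\eps|\gamma|,\qquad |\gamma-\Pi\gamma|\le C(|\Theta\gamma|+\eps|\gamma|).
$$

Two remarks shorten their verification. First, suppose that $1+|\im\mu\omega_j|\asymp h$ for all $j$. Then the kernel of $G$ is $O(|\mu|^{1-n}e^{-h|x-\xi|/C})$, and the norms of $z_j$ and $\tilde z_j$ in $L_r$, $1\le r\le\infty$, are $O(h^{-1/r})$. By the inequalities of Young and H\"older, everything in (A) then holds, except possibly the lower bound for $\|Z\gamma\|$.

Second, call the $2n$ numbers $\mu^{-k}u^{(k)}(0)$, $\mu^{-k}u^{(k)}(1)$, $0\le k<n$, the {\it scaled data} of $u$. The vector $Bu$ is obtained from them by a matrix that tends to a constant matrix of rank $n$, and so has a bounded right inverse. To prove (B) it is therefore enough to realize arbitrary scaled data $d\in\mathbb C^{2n}$ by a function $u\in D$, linear in $d$, with $\|u\|+\|(l-\lambda)u\|/\kappa\le C|d|_*$.

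\medskip
{\bf Lemma.} {\it Let $\mu(t)$ and $h(t)$, $t\ge0$, be continuous, and let $|\mu(t)|\to\infty$. Suppose that (A), (B), (C) hold for all $t$ with the same $C$ and $\eps$. Then there is $C_0\ge1$, depending only on $C$, with the following property. If $S\ne0$ is a finite sum of Riesz projections, $\|S\|\le K$, and $8C_0^2K^2\eps<1$, then}
$$
\|(L-\lambda(t))u\|\ge\frac{\kappa(t)}{4C_0K}\,\|u\|\qquad(u\in\ran S,\ t\ge0). \eqno(9)
$$

Proof. We first show that an approximate eigenfunction can be improved. Fix $t$. Let $u\in D(L)$, $\|u\|=1$, $f=(L-\lambda)u$, and suppose that $\tau=\|f\|/\kappa\le1$. Then $u=Gf+Z\gamma$ for some $\gamma$, and $\Theta\gamma=-BGf$. By (A), $|\gamma|_*\le C$ and $|\Theta\gamma|_*\le C\tau$. Put
$$
w=Z\Pi\gamma-Y\Theta\Pi\gamma . \eqno(10)
$$
Since $Bw=0$, we have $w\in D(L)$. Moreover,
$$
u-w=Gf+Z(\gamma-\Pi\gamma)+Y\Theta\Pi\gamma,\qquad (L-\lambda)w=-(l-\lambda)Y\Theta\Pi\gamma .
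$$
Hence (A), (B), (C) give, with a suitable $C_0\ge1$,
$$
\|u-w\|\le C_0(\tau+\eps),\qquad\|(L-\lambda)w\|\le C_0\eps\kappa . \eqno(11)
$$

Now let $\delta=1/(4C_0K)$. Since $K\ge1$, we have $\eps<\delta\le1/4$. Consider
$$
\sigma(t)=\min\big\{\|(L-\lambda(t))u\|/\kappa(t):\ u\in\ran S,\ \|u\|=1\big\}.
$$
The operator $L$ is bounded on the finite-dimensional space $\ran S$, and $\kappa\le2|\lambda|$. So $\sigma$ is continuous and $\liminf_{t\to\infty}\sigma(t)\ge1/2>\delta$.

Suppose that $\sigma(t)=\delta$ for some $t$. Take a minimizer $u$ and the corresponding $w$. By (11),
$$
\|Sw-u\|=\|S(w-u)\|\le2KC_0\delta=1/2,
$$
so $\|Sw\|\ge1/2$. Since $S$ commutes with $L$, we also have $\|(L-\lambda)Sw\|\le KC_0\eps\kappa$. Thus $\sigma(t)\le2KC_0\eps<\delta$, which is a contradiction. The function $\sigma$ never takes the value $\delta$, and therefore $\sigma>\delta$ everywhere. $\Box$

\medskip
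{\bf Theorem 1.} {\it Let $n\ge2$. If the root subspaces of $L$ form a basis with parentheses in $L_p$ for some $p$, $1\le p<\infty$, then the boundary conditions are regular.}

Proof. Assume that $\det\Theta_\infty=0$ on some noncritical ray. We check (A), (B), (C) on this ray with $h=|\mu|$, so that $\kappa=|\lambda|$.

On $[0,1/h]$ we have
$$
Z\gamma=\sum_{j:\,x_j=0}\gamma_je^{i\mu\omega_jx}+o(1)|\gamma| .
$$
After the substitution $x=s/h$ these exponentials become fixed linearly independent functions of $s\in[0,1]$. Hence $h^{1/p}\|Z\gamma\|\ge C^{-1}\sum_{x_j=0}|\gamma_j|-o(1)|\gamma|$. The interval $[1-1/h,1]$ gives the same bound for the indices with $x_j=1$. This proves (A).

Since $\sum\omega_j=0$, there are indices $j_0,j_1$ with $x_{j_0}=0$ and $x_{j_1}=1$. Consider the $2n$ functions
$$
z_{j_0}(x,r\mu),\quad z_{j_1}(x,r\mu),\qquad r=1,\dots,n.
$$
By (4), the matrix of their scaled data tends to a block diagonal matrix with the nonsingular Vandermonde blocks $((ir\omega_{j_0})^k)$ and $((ir\omega_{j_1})^k)$. So any scaled data $d$ are realized by a linear combination of these functions with coefficients $O(|d|)$. Each of the functions has norm $O(h^{-1/p})$, and $l-\lambda$ multiplies it by $(r^n-1)\lambda$. This proves (B).

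Let $\Pi$ be the orthogonal projection onto $\ker\Theta_\infty$. Then $\Theta_\infty\Pi=0$ and $|\gamma-\Pi\gamma|\le C|\Theta_\infty\gamma|$. Since $\Theta-\Theta_\infty=O(1/\mu)$, condition (C) holds for every $\eps\ge1/|\mu|$.

By the uniform boundedness principle, $\|S_k\|\le K$ for all $k$. Take $\mu_0$ far out on the ray, and put $\lambda_0=\mu_0^n$ and $\eps=1/|\mu_0|$. The Lemma applies to the path $\mu(t)=(1+t)\mu_0$ and to all nonzero $S_k$ at once. For $w\in D(L)$ we have
$$
S_kw\to w,\qquad (L-\lambda_0)S_kw=S_k(L-\lambda_0)w\to(L-\lambda_0)w .
$$
Passing to the limit in (9), we obtain
$$
\|(L-\lambda_0)w\|\ge\frac{|\lambda_0|}{4C_0K}\,\|w\|\qquad\mbox{for all } w\in D(L).
$$
Now define $w$ by (10) at $\mu_0$, with $\gamma\in\ker\Theta_\infty$ and $|\gamma|_*=1$. Then $\|w\|\ge1/C$ and $\|(L-\lambda_0)w\|\le C|\lambda_0|/|\mu_0|$. For large $|\mu_0|$ these estimates contradict the preceding inequality. $\Box$

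\medskip
The closest earlier result is Minkin's theorem [3, 4] that an {\it unconditional} basis of root functions in $L_2$ forces regularity. According to [5], it was obtained for bounded multiplicities. The link between a singular matrix $\Theta_\infty$ and the growth of the resolvent is also due to Minkin; see [6] as well. An unconditional basis can be renumbered consecutively, so Theorem~1 contains that result. It also covers conditional bases and parentheses of any size, for which the basis property gives no direct estimate of the resolvent. The Lemma takes the place of such an estimate.

We turn to the Sturm--Liouville operator. As in [1], write the conditions as
$$
\begin{array}{c}
B_1(u)=a_1u'(0)+b_1u'(1)+a_0u(0)+b_0u(1)=0,\\
B_2(u)=c_1u'(0)+d_1u'(1)+c_0u(0)+d_0u(1)=0,
\end{array} \eqno(12)
$$
and let $A_{jk}$ be the minor formed by the $j$th and $k$th columns of the $2\times4$ matrix of coefficients. Take $\omega_1=1$, $\omega_2=-1$, and, for $\im\mu\ge0$, $x_1=0$, $x_2=1$. If $k_1=k_2$, the conditions are regular, since their leading parts are independent. Otherwise we may assume that $c_1=d_1=0$, and (6) becomes
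$$
\Theta=\begin{pmatrix}i(a_1+b_1e^{i\mu})&-i(b_1+a_1e^{i\mu})\\ c_0+d_0e^{i\mu}&d_0+c_0e^{i\mu}\end{pmatrix}+O(1/\mu). \eqno(13)
$$
Here $\det\Theta_\infty=i(a_1d_0+b_1c_0)=i(A_{14}+A_{23})$. Consequently, any nonregular conditions are equivalent to
$$
au'(0)+bu'(1)+a_0u(0)+b_0u(1)=0,\qquad au(0)-bu(1)=0, \eqno(14)
$$
with $|a|+|b|>0$. They are called irregular if $A_{34}\ne0$ and degenerate if $A_{34}=0$.

\medskip
{\bf Theorem 2.} {\it Let $n=2$, $q\in L_1(0,1)$, $1\le p<\infty$, and let the boundary conditions be nonregular. Then, as $\lambda\to\infty$ through the eigenvalues,
$$
\|P_\lambda\|\ge|\lambda|^{1/4}/C\qquad\mbox{and}\qquad\|P_\lambda\|/m_\lambda\to\infty .
$$
No root function system is a basis in $L_p$, however it is numbered.}

Proof. If there are only finitely many eigenvalues, the system is finite. Otherwise the last assertion follows from (3) and the second relation. So we have to prove the two relations.

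Let $c(x,\mu)$, $s(x,\mu)$ be the solutions with $c(0)=s'(0)=1$, $c'(0)=s(0)=0$. For conditions (14) the characteristic determinant is
$$
\Delta(\mu)=\Delta_*+ab\,\big(c(1,\mu)-s'(1,\mu)\big)+A_{34}\,s(1,\mu),\qquad\Delta_*=b^2-a^2 .
$$
The integral equations for $c$ and $s$ give, up to terms $O(e^{|\im\mu|}/|\mu|^2)$,
$$
s(1,\mu)=\frac{\sin\mu}{\mu},\qquad c(1,\mu)-s'(1,\mu)=\frac1\mu\int_0^1q(t)\sin\mu(1-2t)\,dt .
$$
The last integral is $o(e^{|\im\mu|})$ by the Riemann--Lebesgue lemma. Define entire functions $M$ and $F$ by
$$
M(\mu)=e^{i\mu}\Delta(\mu)=\Delta_*e^{i\mu}+F(\mu)/\mu . \eqno(15)
$$
For $\im\mu\ge0$ we have $F(\mu)=A_{34}(e^{2i\mu}-1)/(2i)+o(1)$. Thus $F$ is bounded in the closed upper half-plane and tends to a constant $F_\infty$ as $\im\mu\to+\infty$, uniformly in $\re\mu$. Also $|M(\mu)|\le Ce^{2R}$ whenever $\im\mu\ge-R$, $R\ge0$.

We check (A), (B), (C) for $\im\mu\ge0$, with $h=1+\im\mu$. By (4),
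$$
\int_0^1|z_j|^2dx\asymp\frac1h,\qquad\int_0^1z_1\bar z_2\,dx=O\Big(\frac{e^{-\im\mu}}{1+|\re\mu|}\Big)=o\Big(\frac1h\Big).
$$
Integrating $Z\gamma$ against $\bar z_1$ and $\bar z_2$ and using H\"older's inequality, we get $|\gamma|/h\le Ch^{1/p-1}\|Z\gamma\|$. This proves (A).

Given scaled data $d$, let $v_0$ and $v_1$ be the solutions of $l(v)=\lambda v$ that have these data at $0$ and at $1$, respectively. Within distance $1/h$ of its own endpoint, each of them satisfies $|v|+|v'/\mu|\le C|d|$. Fix a smooth function $\chi$ that equals $1$ near $0$ and vanishes on $[1/2,\infty)$. Put
$$
u(x)=\chi(hx)v_0(x)+\chi(h(1-x))v_1(x).
$$
This function has scaled data $d$ and is supported on a set of measure at most $1/h$. On that set $|u|\le C|d|$ and $|(l-\lambda)u|\le C(h|\mu|+h^2)|d|\le C\kappa|d|$. This proves (B).

By (13), the squared moduli of the entries of $\Theta$ add up to
$$
2(|a|^2+|b|^2)(1+|e^{i\mu}|^2)+o(1).
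$$
So the larger singular value of $\Theta$ is $\asymp1$. The Wronskian of $z_1,z_2$ is $-2i\mu e^{i\mu}[1]$, whence $\det\Theta=-2iM(\mu)[1]$. The smaller singular value is therefore $\asymp|M(\mu)|$. Let $\Pi$ project onto its right singular vector. Then (C) holds for every $\eps\ge|M(\mu)|$.

Now let $\lambda=\mu_0^2$ be a large eigenvalue, $\im\mu_0\ge0$. Put
$$
m=m_\lambda,\qquad\eps=\sup_{t\ge0}|M(\mu_0+it)| .
$$
Apply the Lemma to the path $\mu_0+it$ and to $S=P_\lambda$, $K=\|P_\lambda\|$. An eigenfunction violates (9) at $t=0$. Hence
$$
\|P_\lambda\|^2\ge1/(8C_0^2\eps). \eqno(16)
$$
Since $M(\mu_0)=0$, formula (15) gives $|\Delta_*e^{i\mu_0}|\le C/|\mu_0|$. Both $|e^{i\mu}|$ and $1/|\mu|$ decrease along the path, so
$$
\eps\le C/|\mu_0| . \eqno(17)
$$
Together with (16) this is the first relation.

The second relation will follow from (16) once we show that $m^2\eps\to0$. Suppose instead that $m^2\eps\ge1/C$ along a sequence of eigenvalues. By (17), along this sequence $|\mu_0|\le Cm^2$, and in particular $m\to\infty$.

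In the disk $|\mu-\mu_0|\le m/2$ we have $|M|\le Ce^m$, and $M$ has a zero of order $m$ at the center. With $\eta=e^{-2}/4$, the Schwarz lemma gives
$$
|M(\mu)|\le Ce^m(4\eta)^m=Ce^{-m}\qquad(|\mu-\mu_0|\le2\eta m). \eqno(18)
$$
The horizontal segment $J=\{\mu_0+i\eta m+s:\ -\eta m\le s\le\eta m\}$ lies in the smaller disk. By (15) and (18), on $J$
$$
|F|\le Cm^2e^{-\eta m}\le Ce^{-\eta m/2}.
$$
Consider the half-plane above $J$, in which $F$ is bounded. For $t>\eta m$, the harmonic measure of $J$ at the point $\mu_0+it$ is
$$
\frac2\pi\arctan\frac{\eta m}{t-\eta m}\ge\frac{\eta m}{2t}.
$$
The two-constants theorem therefore yields
$$
|F(\mu_0+it)|\le C\exp\big(-\eta^2m^2/(4t)\big)\qquad(t>\eta m). \eqno(19)
$$
Taking $t=m^{3/2}$ and letting $m\to\infty$, we find that $F_\infty=0$. Consequently
$$
\phi(m)=\sup\{|F(\mu)|:\ \im\mu\ge\eta m\}\to0 .
$$
For $t>\eta m$, bound $|F(\mu_0+it)|$ by the geometric mean of $\phi(m)$ and the right-hand side of (19). Since $|\mu_0+it|\ge t$, formula (15) gives
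$$
m^2|M(\mu_0+it)|\le|\Delta_*|\,m^2e^{-\eta m}+C\sqrt{\phi(m)}\;\frac{m^2}{t}\exp\Big(-\frac{\eta^2}{8}\cdot\frac{m^2}{t}\Big).
$$
The right-hand side tends to zero uniformly in $t$. For $t\le\eta m$ the same is true of $m^2|M(\mu_0+it)|$ by (18). Thus $m^2\eps\to0$, contrary to our assumption. $\Box$

\medskip
For irregular conditions the absence of a basis in $L_2$ is classical; see the survey [5]. For degenerate conditions the root functions are complete for many potentials [7], and the multiplicities may be unbounded [5]. Theorem~15 of [5] excludes a basis in $L_2$ under the hypothesis $m_\lambda=o(|\lambda|^{1/4})$, and the general case is listed there as unsolved. Theorem~2 needs no such hypothesis. Makin returned to the $L_2$ question in [8]. We have not had access to those papers, so we claim no priority for the absence of an ordinary basis in $L_2$ when $n=2$.

It remains to treat regular conditions, again for any $n\ge2$. We use the following known facts [2, \S\S4, 5]. Apart from finitely many, the eigenvalues fall into groups which are a fixed distance apart in the $\mu$-plane.

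For {\it strongly regular} conditions each group is one simple eigenvalue. For the other regular conditions $n$ is even, and the $k$th group is given by two zeros
$$
\mu_k',\ \mu_k''=2\pi k+\mu_*+o(1),\qquad\mu_*={\rm const},
$$
which coincide when the eigenvalue is double. In both cases the number of zeros of $\det\Theta$ in an annulus $r\le|\mu|\le r+1$ is bounded. Moreover, $|\det\Theta|\ge1/C$ at any fixed positive distance from the zeros.

Let $Q_k$ be the sum of the Riesz projections of the $k$th group, and let $Q_0$ account for the remaining eigenvalues. By the theorems of Mikhailov [9], Kesel'man [10] and Shkalikov [11], for every $f\in L_2$
$$
f=\sum_kQ_kf\ \mbox{ in }L_2,\qquad\|f\|_{L_2}^2\asymp\sum_k\|Q_kf\|_{L_2}^2 . \eqno(20)
$$
Below, $\adj\Theta$ is the adjugate matrix of $\Theta$.

\medskip
{\bf Theorem 3.} {\it Let $n\ge2$ and $1<p<\infty$, and let conditions (2) be arbitrary. The following assertions are equivalent.

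(a) Some root function system is a basis in $L_p$. Here any numbering is allowed if $n=2$, and the numbering is consecutive if $n>2$.

(b) Some root function system is a Riesz basis in $L_2$.

(c) The boundary conditions are regular and, if they are not strongly regular,
$$
\|\adj\Theta(\mu_k')\|\le C\,|\mu_k'-\mu_k''| \eqno(21)
$$
for all large $k$ such that $\mu_k'\ne\mu_k''$.}

Proof. Let the conditions be regular but not strongly regular, and let $\mu=\mu_k'\ne\mu_k''$, $\lambda=\mu^n$. We first prove that
$$
\|P_\lambda\|\asymp\frac{\|\adj\Theta(\mu_k')\|}{|\mu_k'-\mu_k''|}. \eqno(22)
$$
Take $\omega_1=1$, $x_1=0$ and $\omega_2=-1$, $x_2=1$. The columns $\theta_j(x_j)$ then form the nonsingular matrix $\Theta_\infty$ of a ray just above the positive half-axis. For $j\ge3$ the exponential in (6) tends to zero, and $z_j,\tilde z_j\to0$ in $L_1$.

Taking the residue in (8), we have
$$
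P_\lambda=\frac{n\mu^{n-1}}{(\det\Theta)'(\mu)}\;Z\,(\adj\Theta)\,BG .
$$
The function $\det\Theta(\zeta)/((\zeta-\mu_k')(\zeta-\mu_k''))$ is analytic and has no zeros in the disk $|\zeta-\mu|\le1$. Its modulus is $\asymp1$ on the boundary, and hence at the center. Thus $|(\det\Theta)'(\mu)|\asymp|\mu_k'-\mu_k''|$.

Since the zero is simple, $\adj\Theta$ has rank one:
$$
\adj\Theta=\|\adj\Theta\|\,\gamma\psi^T,\qquad|\gamma|=|\psi|=1,\quad\Theta\gamma=0,\quad\psi^T\Theta=0 .
$$
The columns of $\Theta$ with $j\ge3$ tend to linearly independent vectors, so $|\gamma_1|+|\gamma_2|\ge1/C$. Integrating $Z\gamma$ against $e^{\mp i\mu x}$, we see that its $L_1$ norm is at least $1/C$. As $Z\gamma$ is bounded, $\|Z\gamma\|\asymp1$.

Next,
$$
|\psi^T\theta_1(1)|+|\psi^T\theta_2(0)|\ge1/C,
$$
because otherwise (6) and $\psi^T\Theta=0$ would make $\psi^T\Theta_\infty$ arbitrarily small. By (7), the functional $\mu^{n-1}\psi^TBG$ is integration against $\sum t_j\tilde z_j$, where the $t_j$ are bounded and $|t_1|+|t_2|\ge1/C$. By the argument just used for $Z\gamma$, its norm is $\asymp1$. This proves (22).

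Suppose that (a) holds. The conditions are regular, by Theorem~2 if $n=2$ and by Theorem~1 if $n>2$. Estimate (21) follows from (3) and (22). So (a) implies (c). A Riesz basis may be renumbered consecutively, so (b) gives (a) for $p=2$, and hence (c).

Now suppose that (c) holds. Put
$$
\rho(x)=\min(x,1-x),\qquad h_0=\min_j|\im\mu\omega_j| .
$$
By (5), (7) and (8), at a fixed distance from the zeros of $\det\Theta$ the kernel of the resolvent equals
$$
g(x-\xi,\mu)+O(|\mu|^{-n})+O\big(|\mu|^{1-n}e^{-h_0(\rho(x)+\rho(\xi))}\big), \eqno(23)
$$
where
$$
g(t,\mu)=\frac{i\,{\rm sgn}\,t}{n\mu^{n-1}}\sum_{j:\ t\im\mu\omega_j>0}\omega_je^{i\mu\omega_jt}.
$$
Integrating (23) against $n\mu^{n-1}d\mu$ over a circle of fixed small radius around a group, we see that the kernels of the $Q_k$ are uniformly bounded.

We choose a basis in $\ran Q_k$ as follows. If the group consists of simple eigenvalues, take eigenfunctions normalized in $L_2$. If it is a double eigenvalue, take an orthonormal basis beginning with an eigenfunction. For the finitely many remaining eigenvalues take any bases. Number the resulting system $\{u_j\}$ consecutively, in order of nondecreasing $|\lambda|$. Let $E_j$ be the projection onto $u_j$ along the other functions of the system.

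The $E_j$ are uniformly bounded in $L_2$. For strongly regular conditions $E_j=Q_k$. For a double eigenvalue $E_j$ is $Q_k$ followed by an orthogonal projection. For a pair of simple eigenvalues one projection is bounded by (21) and (22), and the two add up to $Q_k$. It follows that
$$
\|Q_kf\|_{L_2}^2\asymp\sum_{j:\ u_j\in\ran Q_k}\|E_jf\|_{L_2}^2 .
$$
By (20), $\{u_j\}$ is a Riesz basis, which proves (b). Since $E_j=Q_kE_jQ_k$, the $E_j$ are also uniformly bounded from $L_1$ to $L_\infty$.

Every partial sum $\sum_{j\le N}E_j$ differs by a bounded number of terms $E_j$ from an operator
$$
S(r)=\sum_{|\lambda|<r^n}P_\lambda ,
$$
where the circle $|\mu|=r$ stays at a fixed distance from the zeros. Integrate (23) against $-n\mu^{n-1}d\mu/(2\pi i)$ over the arc $|\mu|=r$, $0\le\arg\mu\le2\pi/n$. In the first term the arcs described by the points $\mu\omega_j$ join into a half-circle. For the third term we use $\int e^{-h_0s}|d\mu|\le C/s$. The kernel of $S(r)$ is therefore
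$$
\frac{\sin r(x-\xi)}{\pi(x-\xi)}+O(1)+O\Big(\frac1{\rho(x)+\rho(\xi)}\Big).
$$
By M.~Riesz's theorem on the Hilbert transform and by Hilbert's inequality, the $S(r)$ are uniformly bounded in each $L_p$, $1<p<\infty$. Hence so are the partial sums.

For bounded $f$ the partial sums converge to $f$ in $L_2$ and are bounded in $L_{2p}$, so they converge in $L_p$. By density they converge for all $f\in L_p$. The expansion is unique because the $E_j$ are continuous. This proves (a). $\Box$

\medskip
The reduction of the basis property to the size of the rank-one projections follows [1]. The estimate of $S(r)$ by the Hilbert transform goes back to Benzinger [12]. That estimate does not use (21), and with (20) it gives the converse of Theorem~1. Thus {\it for $1<p<\infty$ the root subspaces form a basis with parentheses in $L_p$ if and only if the boundary conditions are regular.} Condition (21) answers, in terms of the characteristic matrix, the question in [4] of which regular but not strongly regular problems have an unconditional basis.

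Often (21) takes a simpler form. By (6), the matrices $\Theta(\mu_k')$ have a singular limit $\Theta_0$. If $\Theta_0$ has rank $n-1$, then $\adj\Theta_0\ne0$, and (22) reads
$$
\|P_\lambda\|\asymp|\mu_k'-\mu_k''|^{-1}.
$$
In this case a basis exists if and only if all but finitely many eigenvalues are double. For $n=2$ the matrix $\Theta_0$ is the main term of (13) with $e^{i\mu}=\pm1$. It can vanish only if $a_1=\mp b_1$ and $c_0=\mp d_0$, which forces $A_{14}=A_{23}$. So Theorem~2 of [1] is the case $n=p=2$ of this statement.

For the Sturm--Liouville operator we arrive at the following complete list. It is the same for all $p\in(1,\infty)$, and it allows arbitrary numbering.

\smallskip
1) For nonregular conditions there is no basis of root functions, and no basis with parentheses, whatever the potential.

2) For strongly regular conditions there is a basis for every potential.

3) For regular but not strongly regular conditions with $A_{14}=A_{23}$ and $A_{34}\ne0$ there is a basis for every potential, since (b) holds by Theorem~1 of [1].

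4) For regular but not strongly regular conditions with $A_{14}\ne A_{23}$ there is a basis exactly when all but finitely many eigenvalues are double.

5) For the remaining conditions, which are periodic or antiperiodic, there is a basis exactly when (21) holds. In this case criteria in terms of the Dirichlet spectrum were found earlier by Gesztesy and Tkachenko [13] and by Djakov and Mityagin [14].
\smallskip

One question is not settled here. For $n>2$ and nonregular conditions, we have not excluded a conditional basis in which the root functions of infinitely many multiple eigenvalues are scattered through the sequence. For $n=2$ such bases are excluded by Theorem~2.

\bigskip
\centerline{\bf References}
\medskip

[1] A.S. Makin, On the basis property of the root function systems of regular boundary value problems for the Sturm--Liouville operator, arXiv:math/0603419; Differ. Equ. {\bf 42}, 1717--1728 (2006).

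[2] M.A. Naimark, Linear Differential Operators (Moscow, 1969).

[3] A. Minkin, Resolvent growth and Birkhoff-regularity, J. Math. Anal. Appl. {\bf 323}, 387--402 (2006).

[4] A. Minkin, Spectrality of ordinary differential operators, arXiv:math/0409181.

[5] A.S. Makin, On two-point boundary value problems for the Sturm--Liouville operator, arXiv:1512.06584.

[6] E.A. Shiryaev, A.A. Shkalikov, Regular and completely regular differential operators, Math. Notes {\bf 81}, 566--570 (2007).

[7] M.M. Malamud, On the completeness of the system of root vectors of the Sturm--Liouville operator with general boundary conditions, Funct. Anal. Appl. {\bf 42}, 198--204 (2008).

[8] A.S. Makin, Basis properties of the system of root functions of the Sturm--Liouville operator with degenerate boundary conditions, I, II, Differ. Equ. {\bf 54} (2018); see also Dokl. Math. {\bf 98} (2018).

[9] V.P. Mikhailov, On Riesz bases in $L^2(0,1)$, Dokl. Akad. Nauk SSSR {\bf 144}, 981--984 (1962).

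[10] G.M. Kesel'man, On the unconditional convergence of eigenfunction expansions of certain differential operators, Izv. Vyssh. Uchebn. Zaved. Mat., No. 2, 82--93 (1964).

[11] A.A. Shkalikov, On the basis property of the eigenfunctions of an ordinary differential operator, Uspekhi Mat. Nauk {\bf 34}, No. 5, 235--236 (1979).

[12] H.E. Benzinger, The $L^p$ behavior of eigenfunction expansions, Trans. Amer. Math. Soc. {\bf 174}, 333--344 (1972).

[13] F. Gesztesy, V. Tkachenko, A Schauder and Riesz basis criterion for non-self-adjoint Schr\"odinger operators with periodic and antiperiodic boundary conditions, J. Differential Equations {\bf 253}, 400--437 (2012).

[14] P. Djakov, B. Mityagin, Criteria for existence of Riesz bases consisting of root functions of Hill and 1D Dirac operators, J. Funct. Anal. {\bf 263}, 2300--2332 (2012).

\end{document}
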